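# A short proof of the 1.691-approximation for distance-constrained vehicle routing on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dufay, Mathieu and Zhou proved that cutting a tree into components and solving each one exactly gives an $(\alpha+O(\varepsilon))$-approximation for distance-constrained vehicle routing, where $\alpha\approx1.691$. We give a short, self-contained proof. It rests on one inequality: if a tree is cut into any $m$ subtrees, their optima sum to at most $\alpha\cdot\mathrm{opt}+4m$. The proof uses no online bin packing, and it improves the guarantee of the same algorithm to $\alpha+O(\varepsilon^2)$.

## 1. Introduction

We are given a tree $T$ with root $r$, nonnegative integer edge weights $w$, a set of $n$ terminals, and a positive integer $D$. A *tour* is a closed walk from $r$ of length at most $D$. The goal is to visit all terminals with the fewest tours. We assume that every terminal lies on some tour.

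For a subgraph $H$ of $T$, let $\mathrm{opt}(H)$ be the least number of tours, still starting from $r$, that visit all terminals in $H$. Put
$$u_1=1,\qquad u_{j+1}=u_j(u_j+1),\qquad \alpha=\sum_{j\ge1}\frac1{u_j}=1.69103\ldots$$

### Previous results

Sindelar, Sitaraman and Shenoy [10] gave a 3-approximation for an equivalent virtual machine packing problem. Nagarajan and Ravi [9] gave a 2-approximation. Becker and Paul [4] gave an approximation scheme whose tours may slightly exceed $D$.

The best ratio I know of is due to Dufay, Mathieu and Zhou [5]. Their algorithm cuts $T$ into components that each need at most $\Gamma=1/\varepsilon^2$ tours, and solves each component exactly. Their main theorem says that it has ratio $\alpha+O(\varepsilon)$ and running time $O\big(n^2(D/\varepsilon^2)^{O(1/\varepsilon^2)}\big)$. They also show that its ratio is at least $\alpha$.

Their proof, the only one I know, has five steps:

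1. A decomposition lemma adapted from Mathieu and Zhou [8] provides components with at most one exit vertex each.
2. Subtours are classified as passing or ending, and each kind gets its own "reduced length".
3. A first packing argument bounds the number of components in terms of the optimum.
4. The subtours are fed to a bounded-space online bin packing algorithm, and a theorem of Lee and Lee [7] is invoked.
5. Bins that mix components or kinds are split, and the loss is bounded by counting open bins.

### What is new

**Theorem 1 (splitting inequality).** *If the edges of $T$ are partitioned into subtrees $C_1,\dots,C_m$, then*
$$\sum_{i=1}^m\mathrm{opt}(C_i)\le\alpha\cdot\mathrm{opt}(T)+4m .$$

**Theorem 2.** *Let $0<\varepsilon\le1/7$ and $\Gamma=\lceil1/\varepsilon^2\rceil$. The algorithm of [5] uses at most $(\alpha+82\varepsilon^2)\,\mathrm{opt}(T)$ tours and runs in time $O(n^2\Gamma^2D^{2\Gamma})$.*

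Theorem 2 is the main theorem of [5] with a smaller error term. As there, assuming that $\varepsilon$ is small loses no generality. Three changes make the proof short.

- **Remove one path from each tour.** What remains of the tour is measured against a single budget, so the fractions plainly sum to at most 1. This needs neither the two kinds of subtours nor any assumption on the shape of the components.
- **Repack offline.** Fractions are rounded up to unit fractions, which pack almost perfectly. No bin ever mixes components, so the online model and the splitting of bins disappear.
- **Charge the components to the algorithm's own output.** This replaces the first packing argument by a direct count.

The idea of treating parts of optimal tours, scaled by a remaining budget, as bin packing items comes from [5]. The two lemmas in Section 2 are known, and each is proved here in a few lines. For ordinary bin packing, $\alpha$ is known to be the limiting "price of clustering" [1, 6], and Theorem 1 is a tree version of that fact. No proof below relies on a cited result.

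**Notation.** Let $P_v$ be the path from $r$ to $v$, let $d(v)=w(P_v)$, and let $T_v$ be the subtree formed by $v$ and its descendants. Put $B=D/2$. A shortest closed walk through a subtree uses each edge twice. We therefore regard a tour as *a subtree that contains $r$ and has weight at most $B$*.

## 2. Two facts about unit fractions

For $x\in[0,1]$, let $h(x)$ be $x$ rounded up to the set $\{0,1,\frac12,\frac13,\dots\}$. The first lemma goes back to Baker and Coffman [2] and Lee and Lee [7]. The second is due to Bar-Noy, Ladner and Tamir [3].

**Lemma 3.** *If finitely many numbers $x_i\ge0$ have sum at most $1$, then $\sum_i h(x_i)\le\alpha$.*

*Proof.* We show by induction on the number of terms that, for every $j$,
$$\sum_i x_i\le\frac1{u_j}\quad\Longrightarrow\quad\sum_i h(x_i)\le\frac1{u_j}+\frac1{u_{j+1}}+\cdots .$$
Write $u=u_j$. If some $x_i$ exceeds $\frac1{u+1}$, then $h(x_i)=\frac1u$. The other terms sum to at most $\frac1u-\frac1{u+1}=\frac1{u_{j+1}}$, and induction applies to them.

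Otherwise each positive $x_i$ lies in $(\frac1{k+1},\frac1k]$ for some $k\ge u+1$, so $h(x_i)\le(1+\frac1{u+1})x_i$. Summing gives at most $\frac1{u_j}+\frac1{u_{j+1}}$. ∎

**Lemma 4.** *Finitely many items with sizes in $\{0,1,\frac12,\frac13,\dots\}$ and total size $W$ fit into $\lceil W\rceil+1$ bins of capacity $1$.*

*Proof.* Ignore items of size 0. We show by induction on the number of items that $N$ bins suffice for every integer $N\ge W+1$. With no items this is clear.

If some size $1/j$ occurs at least $j$ times, fill one bin with $j$ copies. The rest fit into $N-1$ bins by induction.

Otherwise size 1 does not occur, and every other size contributes less than 1 to $W$. Let $1/k$ be the smallest size present. Then $W\le k-1$, so we may assume $N\le k$. Set aside one item of size $1/k$ and pack the rest into $N$ bins by induction. The emptiest bin has load at most $(N-1)/N\le1-1/k$, so the last item fits there. ∎

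## 3. Proof of Theorem 1

Call the subtrees $C_i$ *components*. Call the top vertex $r_C$ of a component $C$ a *portal*. In particular, $r$ is a portal. A *class* is a pair $(C,a)$ in which $a$ is a portal lying in the component $C$.

A vertex has at most one parent edge, so it is a non-top vertex of at most one component. Hence a vertex shared by two components is a portal. Also, there are at most $2m$ classes: $m$ with $a=r_C$, and at most one more for each portal.

**Cutting.** Let $t$ be a tour in an optimal solution for $T$. Choose a portal $z$ on $t$ with $d(z)$ maximum, and call $P_z$ the *trunk* of $t$. For every component $C$ that shares a vertex with $t$, define:

- the *piece* $p$, consisting of the edges of $t\cap C$ that are not on the trunk;
- its *share* $x(p)=w(p)/(B-d(z))$, where $0/0=0$;
- its *anchor* $a$, which is the lowest trunk vertex in $C$, or $r_C$ if the trunk misses $C$.

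The trunk and the pieces are edge-disjoint parts of $t$, so
$$\text{the shares of the pieces of } t \text{ sum to at most } 1. \tag{1}$$

The anchor is $r_C$, or $z$, or a vertex where the trunk passes into another component. In each case it is a portal on $t$, and we put $p$ in the class $(C,a)$. The choice of $z$ gives $d(a)\le d(z)\le B$, so
$$w(p)\le x(p)\,\big(B-d(a)\big). \tag{2}$$

The graph $t\cap C$ is a subtree with top vertex $r_C$, and the trunk edges in it form the path from $r_C$ to $a$. Therefore
$$P_a\cup p=P_{r_C}\cup(t\cap C),\ \text{ which is a subtree containing } r. \tag{3}$$

**Gluing.** Cut every optimal tour in this way. Take any pieces $p_1,\dots,p_s$ of one class $(C,a)$ whose shares sum to at most 1. By (3), $P_a\cup p_1\cup\dots\cup p_s$ is a subtree containing $r$. By (2), its weight is at most
$$d(a)+\big(B-d(a)\big)\sum_i x(p_i)\le B .$$
So it is a tour.

**Counting.** Let $W_{C,a}$ be the sum of $h(x(p))$ over the pieces of class $(C,a)$. By Lemma 4, these pieces split into at most $W_{C,a}+2$ groups, each of total share at most 1. Glue each group into a tour.

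Every terminal of $C$ lies in $t\cap C$ for some optimal tour $t$. By (3), it is visited by one of the new tours made from the classes of $C$. Thus
$$\sum_C\mathrm{opt}(C)\le\sum_{(C,a)}\big(W_{C,a}+2\big)\le\sum_p h(x(p))+4m .$$
By (1) and Lemma 3, each of the $\mathrm{opt}(T)$ optimal tours contributes at most $\alpha$ to the last sum. ∎

## 4. Proof of Theorem 2

### The algorithm

As in [5], we assume after the standard preprocessing that the terminals are the leaves and that every other vertex has two children. So $T$ has $2n-1$ vertices.

Call a subgraph $H$ *light* if $\mathrm{opt}(H)\le\Gamma$. The algorithm partitions the edges of $T$ into light components $C$, solves each exactly, and uses $A=\sum_C\mathrm{opt}(C)$ tours. If $T$ is light, it is the only component and the answer is optimal. Otherwise the components are chosen as follows.

1. Among the maximal light subtrees of the form $T_v$, those that need at least $\Gamma/2$ tours are the *leaf components*.
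2. The *backbone* is the union of the paths from $r$ to the tops of the leaf components. Cut it into paths at the vertices with two backbone children. A *link* is a backbone edge together with the non-backbone branch, if any, hanging from its upper end.
3. Along each path, from the bottom up, greedily collect consecutive links into maximal light groups. Each group is a component.

To see that this is well defined, note that every non-light $T_v$ contains a leaf component. Indeed, take a minimal non-light $T_y$ inside it. The subtrees at the two children of $y$ are light, and one of them needs more than $\Gamma/2$ tours. So leaf components exist. A branch hanging off the backbone contains none, so every link is light.

### The ratio

Suppose there are $m$ components, of which $L$ are leaf components. The backbone has $L$ leaves, so it is cut into fewer than $2L$ paths.

Pair up consecutive groups on each path. By the greedy rule, the union of a pair is not light, so each pair contributes more than $\Gamma$ to $A$. At most one group per path is unpaired. Assign these groups to the leaf components, at most two to each.

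The components now form families of at most three, and each family contributes at least $\Gamma/2$ to $A$. Hence
$$m\le 6A/\Gamma. \tag{4}$$
Theorem 1 gives $A\le\alpha\cdot\mathrm{opt}(T)+24A/\Gamma$. Since $\Gamma\ge48$,
$$\frac{A}{\mathrm{opt}(T)}\le\frac{\alpha}{1-24/\Gamma}\le\alpha\Big(1+\frac{48}{\Gamma}\Big)\le\alpha+82\varepsilon^2 .$$

### The running time

The algorithm needs the value $\min\{\mathrm{opt}(H),\Gamma+1\}$ for $O(n)$ subgraphs $H$, once per vertex, link and component. As in [5], a dynamic program over tour lengths computes it.

For a set $S$ of terminals, let $f(S)=w\big(\bigcup_{s\in S}P_s\big)$. One tour can visit $S$ exactly when $f(S)\le B$. Fix $k\le\Gamma$. For each vertex $v$, consider the partitions of the terminals of $H$ in $T_v$ into $k$ possibly empty sets $S_1,\dots,S_k$. List the distinct vectors $(f(S_1),\dots,f(S_k))$ whose entries are all at most $B$. There are at most $(\lfloor B\rfloor+1)^k\le D^k$ of them, and $\mathrm{opt}(H)\le k$ exactly when the list at $r$ is nonempty.

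The list at a leaf is immediate. If $S'$ and $S''$ lie in the subtrees at the two children of $v$, then
$$f(S'\cup S'')=f(S')+f(S'')-\min\{f(S'),f(S''),d(v)\},$$
because the overlap is $P_v$ when both sets are nonempty, and is empty otherwise. So the list at $v$ is found by combining all pairs of vectors from its children's lists.

Over all $v$ and $k$ this takes time $O(n\Gamma^2D^{2\Gamma})$, and backtracking recovers the tours. The $O(n)$ calls take time $O(n^2\Gamma^2D^{2\Gamma})$ in total. ∎

## 5. Remarks on the partition

The printed pseudocode in [5] leaves a few details implicit, notably that leaf components need at least $\Gamma/2$ tours and where a branch hanging from $r$ goes. Section 4 fills these in according to the specification in [5]. The ratio does not depend on these choices. For $m>1$, that specification requires a third of the components to need at least $\Gamma/2$ tours, which gives (4) for any implementation.

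Since Theorem 1 allows components of any shape, one may also replace steps 1–3 by a single rule, in the spirit of [9]. Scan the vertices from the bottom up. Whenever the remaining subtree at $v$ is not light, cut off the remaining subtree at a child that needs the most tours. Each component cut off needs between $\Gamma/2$ and $\Gamma$ tours, and what is left at the end is one more light component. So $A\ge(m-1)\Gamma/2$. This gives (4) for $m>1$, and Theorem 2 holds for this algorithm too.
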